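\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Snp}{\mathbb S^{n+1}_+}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\title[Curvature flows in a hemisphere without convexity]
{Non-homogeneous curvature flows in a hemisphere without convexity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

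\begin{document}

\begin{abstract}
We consider the flow $\partial_tX=-f(\rho)F(\kappa)\nu$ in the open hemisphere with centre $o$. Here $\rho$ is the distance to $o$ and $F$ is an elliptic curvature function of degree $p>0$, such as $\sigma_k^\alpha$. We show that every closed embedded admissible hypersurface enclosing $o$ has a unique weak evolution, which becomes smooth and strictly convex after a finite time and contracts to a round point. The hypersurface need not be convex or star-shaped, $F$ need not be concave, and no structural condition is imposed on $f$ away from the origin. Apart from bounds on $rf'/f$ at the origin, the only requirement on $f$ is $\int_0 r^p f^{-1}\,dr=\infty$, which is necessary for existence for all time. For $F=\sigma_k^\alpha$ we also prove that all strictly convex solutions stay smooth and strictly convex if and only if $k=n$ or $q=f^{1/(1+k\alpha)}$ satisfies $q''+q\ge0$. For $k<n$ and general $f$, convex initial data can develop singularities.
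\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Huisken \cite{Hui} showed that mean curvature flow shrinks closed convex hypersurfaces of Euclidean space to round points. The same is known for large classes of speeds of degree one \cite{And94,And07}, and for the powers $K^\alpha$ of the Gauss curvature with $\alpha>1/(n+2)$ \cite{BCD}. Gerhardt \cite{Ger} obtained results of this kind in the sphere.

Li--Sheng--Wang \cite{LSW1,LSW2} found that a radial weight of sufficiently high order also forces roundness. They treated convex hypersurfaces moving with speed $r^\beta\sigma_k$, $\beta\ge1+k$. Following work of Xiao \cite{Xiao}, Li--Xu--Zhang \cite{LXZ} studied the speed $r^\beta\sigma_k^\alpha$ with $\beta\ge1+k\alpha$. They allow all $\alpha>0$ for convex data, and they allow star-shaped $k$-convex data when $k=1$, $\alpha=1/k$ or $\alpha\ge1$. Lv--Wang \cite{LW} considered inverse-concave curvature functions, and Sheng--Yang \cite{SY} considered non-homogeneous weights. For hyperbolic space see \cite{Hong,SSYh}.

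Let $\Snp$ be the open hemisphere with centre $o$, and let $\rho$ be the distance to $o$. The subject of this paper is the flow
\begin{equation}\label{flow}
 \partial_tX=-f(\rho)F(\kappa)\,\nu
\end{equation}
of closed hypersurfaces in $\Snp$ enclosing $o$, with outer normal $\nu$ and principal curvatures $\kappa$. The closest earlier result is due to H.~Sheng, W.~Sheng and J.~Yang \cite[Theorems 1.1 and 1.2]{SSY}. They take $F=\sigma_k^\alpha$ and $f=r^\beta+g$, where $\beta\ge1+k\alpha$ and $g$ vanishes to higher order, and they assume $n\ge2$ if $\beta=1+k\alpha$. They prove that strictly convex hypersurfaces contract to a round point, provided that
\begin{equation}\label{old}
 \bigl(f^{1/(1+k\alpha)}\bigr)''\ge0\qquad\text{on }(0,\pi/2).
\end{equation}

All these results on weighted flows keep the solution smooth from the initial time on. For this they use convexity or star-shapedness, a global condition on the weight, and concavity properties of $F$. We show that the convergence to a round point depends on none of these. The flow may then pass through singularities, so we use a level set formulation. We also find the exact replacement for \eqref{old} in the classical convex theory.

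\subsection{The speed and the profile conditions}
Let $n\ge1$, and let $\Gamma\subsetneq\mathbb R^n$ be an open convex symmetric cone containing the positive cone. Throughout, $F\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$ is symmetric and homogeneous of degree $p>0$, and
\[
 F>0,\quad \partial F/\partial\kappa_i>0\quad\text{in }\Gamma,
 \qquad F=0\quad\text{on }\partial\Gamma .
\]
A hypersurface is \emph{admissible} if $\kappa\in\Gamma$ everywhere. The main example is $F=\sigma_k^\alpha$ on $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$, with $p=k\alpha$.

The profile $f$ is smooth and positive on $(0,\pi/2)$. Our two conditions concern only its behaviour at the origin:
\begin{gather}
 1<\beta_*:=\liminf_{r\downarrow0}\frac{rf'(r)}{f(r)}
 \le\limsup_{r\downarrow0}\frac{rf'(r)}{f(r)}<\infty,\label{H1}\\
 \int_0^1\frac{r^p}{f(r)}\,dr=\infty .\label{H2}
\end{gather}
A sphere of radius $R(t)$ about $o$ solves \eqref{flow} if and only if
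\begin{equation}\label{sphere}
 R'=-\gamma_0f(R)\cot^pR,\qquad \gamma_0:=F(1,\dots,1).
\end{equation}
Thus \eqref{H2} says exactly that these spheres exist for all time.

\subsection{Main results}
Weak solutions are introduced in Definition~\ref{def:weak}.

\begin{theorem}\label{thm:main}
Assume \eqref{H1} and \eqref{H2}. Let $\Omega\Subset\Snp$ be a domain containing $o$ whose boundary $M_0$ is smooth and admissible.
\begin{enumerate}
\item[(i)] The flow \eqref{flow} has a unique weak solution $\{M_t\}_{t\ge0}$. It agrees with the smooth solution as long as the latter exists.
\item[(ii)] There is $t_0$ such that, for $t\ge t_0$, the $M_t$ are smooth strictly convex radial graphs $\rho=\rho(\cdot,t)$ which solve \eqref{flow} classically.
\item[(iii)] There is a solution $R(t)\downarrow0$ of \eqref{sphere} such that, for every $0<\sigma<\beta_*-1$,
\begin{equation}\label{rate}
 \bigl\|\rho(\cdot,t)/R(t)-1\bigr\|_{C^2(\Sn)}\le C_\sigma R(t)^\sigma,\qquad t\ge t_0 .
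\end{equation}
If $r^jf^{(j)}=O(f)$ as $r\downarrow0$ for every $j$, then \eqref{rate} holds in every $C^j$ norm.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:convex}
Let $F=\sigma_k^\alpha$ with $1\le k\le n$ and $\alpha>0$. Assume \eqref{H1} and \eqref{H2}, and put $q=f^{1/(1+k\alpha)}$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every smooth closed strictly convex $M_0\subset\Snp$ enclosing $o$, the solution of \eqref{flow} is smooth and strictly convex for all $t\ge0$.
\item[(b)] Either $k=n$, or $q''+q\ge0$ on $(0,\pi/2)$.
\end{enumerate}
\end{theorem}

The next theorem shows that the solution in Theorem~\ref{thm:main} need not be smooth for all time, even for convex data.

\begin{theorem}\label{thm:sing}
Let $F=\sigma_k^\alpha$ with $k<n$ and $\alpha>0$, and let $\beta\ge1+k\alpha$. There are a smooth positive $f$, equal to $r^\beta$ outside a compact subinterval of $(0,\pi/2)$, and a strictly convex $M_0$ enclosing $o$, for which the smooth solution breaks down in finite time.
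\end{theorem}

\begin{remark}[Comparison with \cite{SSY}]
The profiles of \cite{SSY} satisfy $f=r^\beta(1+O(r^\delta))$ for some $\delta>0$, and $rf'/f\to\beta$. Also, \eqref{old} implies $q''+q\ge0$. Let $\lambda(t)$ solve $\lambda'=\gamma_0\lambda^{2+p-\beta}$, $\lambda(0)=1$. Integration of \eqref{sphere} gives $\lambda R=R_\infty+O(\lambda^{-c})$, with $R_\infty=1$ if $\beta>1+p$. So Theorems \ref{thm:main} and \ref{thm:convex} recover the convergence of $\lambda\rho$ obtained there, and add the critical case $n=1$. The bounds on higher derivatives of $f$ in (iii) are those which the Schauder bootstrap to $C^\infty$ convergence uses; we state them explicitly. The exponent $\beta-1$ is the decay rate of the first spherical harmonics in the linearized problem. We do not claim \eqref{rate} at this endpoint.
\end{remark}

\begin{remark}[Examples]
The weight $\sin^{1+k\alpha}r$ violates \eqref{old}, but has $q''+q=0$. For $\sin^\beta r$ with $\beta>1+k\alpha$ one has $q''+q<0$ near $\pi/2$. So convexity can be lost if $k<n$, and Theorem~\ref{thm:main} shows that it returns. Theorem~\ref{thm:main} also covers weights larger than the critical power, such as $r^{1+p}|\log r|$ near the origin.
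\end{remark}

\subsection{Outline of the proof}
We describe the flow by its arrival time $U$, as in \cite{ES,Sch}. A comparison principle shows that $U$ is continuous and differs from the arrival time of the spheres by a bounded function (Section~\ref{sec:C0}).

The main difficulty is that a level set of $U$ may have several sheets over $\Sn$, and nothing is known at first about its slope. Section~\ref{sec:osc} deals with this. If the innermost and the outermost sheet both move almost like spheres, then each of them sweeps out almost all of a given region of space. Since $U$ is single-valued, they must pass through that region at almost the same time. This gives an oscillation estimate which does not require the oscillation to be small.

At small scales the estimate leads to regularity (Section~\ref{sec:C2}). Here we follow the method of sliding paraboloids and improvement of flatness of Savin \cite{Sav} and its parabolic version by Wang \cite{Wang}. Their theorems concern single-valued graphs and do not apply directly. At unit scale the estimate and \eqref{H2} yield exponential decay (Section~\ref{sec:decay}). The resulting eventual smoothness is analogous to that proved by Huisken--Ilmanen \cite{HI} for inverse mean curvature flow.

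\subsection*{Notation}
We extend $F$ by zero outside $\Gamma$ and regard it as a continuous nondecreasing function of symmetric matrices. The connection of $\mathbb S^{n+1}\subset\mathbb R^{n+2}$ is $\bar\nabla$, and $|X-Y|$ is the distance in $\mathbb R^{n+2}$. We write $Q_r=B_r\times(-r^2,r^2)\subset\mathbb R^n\times\mathbb R$, and $B[x]=\langle Bx,x\rangle$ for a symmetric matrix $B$. The letters $c,C$ stand for positive constants whose values may vary.

\section{Preliminaries}

\subsection{Radial graphs}
We use the coordinates $\theta\in\Sn$ and $s=-\log\tan(\rho/2)$, so that $s\to\infty$ at $o$ and $\cos\rho=\tanh s$. For a graph $s=z(\theta)$ put $v=(1+|\nabla z|^2)^{1/2}$ and $\gamma=(I+\nabla z\otimes\nabla z)^{-1/2}$. Its principal curvatures are the eigenvalues of
\[
 (v\sin\rho)^{-1}\bigl(\cos\rho\,I+\gamma\nabla^2z\,\gamma\bigr);
\]
see \cite[Section 6]{SSY}. Hence \eqref{flow} becomes
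\begin{equation}\label{graph}
 z_t=\cG(\nabla^2z,\nabla z,z):=\frac{v^{1-p}}{\gamma_0\,a(z)}
 F\bigl(I+\coth z\;\gamma\nabla^2z\,\gamma\bigr),
 \qquad a(s):=\frac{\sin^{1+p}\rho}{\gamma_0f(\rho)\cos^p\rho}.
\end{equation}
By \eqref{H1} and \eqref{H2},
\begin{equation}\label{a}
 |a'|\le Ca\quad\text{for }s\ge1,\qquad
 \liminf_{s\to\infty}\frac{a'}{a}=\beta_*-1-p,\qquad \int_1^\infty a\,ds=\infty .
\end{equation}
Near the identity $F$ is smooth, and symmetry and homogeneity give
\begin{equation}\label{Flin}
 \gamma_0^{-1}F(I+M)=1+\tfrac pn\tr M+O(|M|^2).
\end{equation}

\subsection{The arrival time}
For $\phi\in C^2$ with $\bar\nabla\phi\ne0$ set
\[
 \cS[\phi]=f(\rho)\,|\bar\nabla\phi|\,
 F\Bigl(-|\bar\nabla\phi|^{-1}\bar\nabla^2\phi\big|_{(\bar\nabla\phi)^\perp}\Bigr).
\]
The boundaries of the sets $\{\phi>t\}$ move by \eqref{flow} exactly when $\cS[\phi]=1$. If $\chi'>0$, then $\cS[\chi\circ\phi]=\chi'(\phi)\cS[\phi]$. If $\phi_s>0$ and $z$ is defined by $\phi(\theta,z(\theta,t))=t$, then
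\begin{equation}\label{SG}
 \cS[\phi]=\cG(\nabla^2z,\nabla z,z)/z_t .
\end{equation}
Let $U_0(s)$ be a primitive of $a$ which is positive on $\overline\Omega\setminus\{o\}$. Then $\cS[U_0]=1$, and $U_0\to\infty$ at $o$.

\begin{definition}\label{def:weak}
An upper semicontinuous $U$ is a \emph{subsolution} if $\cS[\phi]\le1$ at every point where a $C^2$ function $\phi$ with $\bar\nabla\phi\ne0$ touches $U$ from above.

A lower semicontinuous $U$ is a \emph{supersolution} if $\cS[\phi]\ge1$ at every point where such a $\phi$ touches $U$ from below, and if for no $Y$ and no $C\ge0$ the function $U+C|\cdot-Y|^{p+2}$ has a local minimum at $Y$.

A \emph{weak solution} of \eqref{flow} is the family $M_t=\{U=t\}$, where $U\in C^0(\overline\Omega\setminus\{o\})$ is a subsolution and a supersolution in $\Omega\setminus\{o\}$, vanishes on $M_0$, and tends to $\infty$ at $o$.
\end{definition}

This is the level set approach of \cite{ES,CGG}, with critical points treated as in Ishii--Souganidis \cite{IS}.

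\subsection{The evolution equations}
This subsection is needed only for Theorem~\ref{thm:convex}. Let $\Phi=f(\rho)F$, let $h$ be the second fundamental form, and let $u=\langle\sin\rho\,\partial_\rho,\nu\rangle$. Put
\[
 \Phi^{ij}=\frac{\partial\Phi}{\partial h_{ij}},\qquad
 \cL=\partial_t-\Phi^{ij}\nabla_i\nabla_j,\qquad
 \cT=\sum_i\Phi^{ii},\qquad \cA=\sum_i\Phi^{ii}\kappa_i^2 .
\]
Along a smooth solution,
\begin{equation}\label{evol}
\begin{aligned}
 \partial_th_i{}^j&=\nabla^j\nabla_i\Phi+\Phi(h^2)_i{}^j+\Phi\delta_i{}^j,&
 \cL\Phi&=(\cA+\cT)\Phi+O(\Phi^2),\\
 \cL\cos\rho&=\cT\cos\rho+(1-p)\Phi u,& \cL u&=\cA u+O(\Phi).
\end{aligned}
\end{equation}
The $O$-terms are uniform while $\rho$ stays in a compact subinterval of $(0,\pi/2)$. The formula for $\cos\rho$ follows from $\partial_t\cos\rho=\Phi u$ and $\nabla_i\nabla_j\cos\rho=uh_{ij}-\cos\rho\,g_{ij}$. The others are the unnormalized forms of the equations in \cite[Section 2.3]{SSY}.

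Suppose that the solution is strictly convex. Let $\kappa_1$ be the least principal curvature, $\Lambda=1/\kappa_1$ and $\eta_{ij}=\nabla_1h_{ij}$. The evolution of the inverse Weingarten map \cite[Lemma 2.6 and proof of Lemma 5.4]{SSY} gives, in the barrier sense, $\nabla_i\Lambda=-\Lambda^2\eta_{1i}$ and
\begin{equation}\label{Lambda}
\begin{gathered}
 \cL\Lambda\le-\Lambda^2\bigl(\mathcal Q+(1+p)\Phi\bigr)+(\cT-\cA)\Lambda+(p-1)\Phi,\\
 \mathcal Q:=\nabla_1\nabla_1\Phi-\Phi^{ij}\nabla_1\nabla_1h_{ij}
 +2\sum_{i,j}\Phi^{ii}\eta_{ij}^2/\kappa_j .
\end{gathered}
\end{equation}

\section{The \texorpdfstring{$C^0$}{C0} estimate}\label{sec:C0}

The comparison principle below uses the sign of the ambient curvature, as in \cite{AJM}.

\begin{lemma}[Comparison]\label{lem:comp}
Let $D\Subset\Snp$ be open with $o\notin\partial D$. Let $U_1$ be a subsolution and $U_2$ a supersolution in $D\setminus\{o\}$, both semicontinuous up to $\partial D$. If $o\in D$, assume that $U_2\to\infty$ at $o$. If $U_1\le U_2$ on $\partial D$, then $U_1\le U_2$ in $D\setminus\{o\}$.
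\end{lemma}

\begin{proof}
After adding a constant to both functions, $U_2\ge0$. Suppose that $U_1>U_2$ somewhere. Put $\chi(t)=L(1-e^{-(1-\eps)t/L})$. For large $L$ and small $\eps>0$, the function $V=\chi(U_1)$ still exceeds $U_2$ somewhere. Moreover $V<L$, $V\le U_2$ on $\partial D$, and $\cS[V]\le1-\eps$ in the viscosity sense where $V>0$.

Let $\psi(X,Y)=j|X-Y|^{p+2}$. For large $j$, the function $V(X)-U_2(Y)-\psi(X,Y)$ has a positive maximum at some $(X_j,Y_j)$. These points stay in a compact subset of $D\setminus\{o\}$, and $|X_j-Y_j|\to0$. The last condition in the definition of a supersolution gives $X_j\ne Y_j$.

The gradients of $\psi$ in $X$ and in $Y$ have the same length $P>0$. Their orthogonal complements in the respective tangent spaces both equal $E=\{X_j,Y_j\}^\perp\subset\mathbb R^{n+2}$. Move both points a distance $\tau$ along the geodesics with a unit direction $e\in E$. This multiplies $|X_j-Y_j|$ by $\cos\tau$, so the Hessian of $\psi$ is strictly negative on $(e,e)$.

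Now apply the theorem on sums \cite[Theorem 3.2]{CIL} in normal coordinates at the two points. It gives limiting second order jets of $V$ at $X_j$ and of $U_2$ at $Y_j$ whose matrices satisfy $A_1\le A_2$ on $E$. Since $F$ is nondecreasing,
\[
 \frac1{f(\rho(Y_j))}\le PF(-A_2|_E/P)\le PF(-A_1|_E/P)\le\frac{1-\eps}{f(\rho(X_j))}.
\]
This is false for large $j$.
\end{proof}

\begin{lemma}[Existence and consistency]\label{lem:exist}
There is a unique weak solution, and $U\le U_0$. It agrees with the smooth solution as long as that exists.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:comp}. Let $d$ be the distance to $M_0$. The parallel hypersurfaces in a collar $\{d\le d_0\}$ are admissible. Hence, for large $K$, we have $\cS[Kd]\ge1$ in the collar and $Kd_0>U_0$ there. The function $\overline U$, equal to $\min\{Kd,U_0\}$ in the collar and to $U_0$ elsewhere, is a supersolution. For large $C$, the function $\underline U=(U_0-C)_+$ is a subsolution vanishing on $M_0$.

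We use Perron's method \cite[Section 4]{CIL}. Let $U$ be the supremum of all subsolutions which are upper semicontinuous on $\overline\Omega\setminus\{o\}$ and nonpositive on $M_0$. Then $\underline U\le U\le\overline U$ by Lemma~\ref{lem:comp}. The upper envelope $U^*$ is a subsolution, so $U=U^*$.

Suppose that the lower envelope $U_*$ fails to be a supersolution at $Y$. Then it is touched strictly from below at $Y$ by a $C^2$ function $\phi$ which is a subsolution near $Y$. This is clear if the first condition fails. If the second fails, take $\phi=U_*(Y)-(C+1)|\cdot-Y|^{p+2}$, for which $\cS[\phi]=O(|\cdot-Y|)$. Replacing $U$ near $Y$ by $\max\{U,\phi+\eps\}$ contradicts maximality. So $U_*$ is a supersolution, and Lemma~\ref{lem:comp} gives $U\le U_*$. Thus $U$ is continuous and defines a weak solution.

Now consider a smooth solution on $[0,t]$. It avoids $o$, by comparison with spheres. It stays embedded, because at a first self-contact the two mean curvatures would have a nonpositive sum, while $\Gamma\subset\{\sigma_1>0\}$. So it has a smooth arrival time $\phi$ on the region it sweeps out, with $\cS[\phi]=1$. Extended by the constant $t$ inside, $\phi$ is a subsolution, and hence is at most $U$. On $\{0<\phi<t\}$ the function $\phi+\eps/(t-\phi)$ is a supersolution which blows up at the inner boundary, and hence is at least $U$. Letting $\eps\to0$ shows that the level sets below $t$ agree.
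\end{proof}

From now on $U$ denotes the weak solution. For large $s$ put
\[
 w=U-U_0,\qquad \omega(s)=\osc_{\Sn}w(\cdot,s).
\]
Lemma~\ref{lem:comp}, applied on balls about $o$, has the following consequence.

\begin{corollary}\label{cor:C0}
On $\Sn\times[s,\infty)$ we have $\min w(\cdot,s)\le w\le\max w(\cdot,s)$. In particular, $\omega$ is nonincreasing.
\end{corollary}

\section{The oscillation estimate}\label{sec:osc}

Consider an equation $z_t=\cF(D^2z,Dz,z,x)$ for graphs $y=z(x,t)$, with $\cF$ continuous. We call a continuous function $V(x,y)$ an \emph{arrival time for $\cF$} if it has the following property. Let a smooth $\phi$ with $\phi_y>0$ touch $V$ from below, and define $z$ by $\phi(x,z(x,t))=t$. Then $z_t\le\cF$ at the contact point. If $\phi$ touches from above, then $z_t\ge\cF$.

By \eqref{SG}, $U$ is an arrival time for $\cG$. The level sets of an arrival time are not assumed to be graphs. Adding a constant preserves the property. The inequality for contact from above also holds for $\min\{V,t_0\}$. Indeed, it holds for $\chi(V)$ whenever $0<\chi'\le1$, and it is stable under uniform convergence.

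Let $D$ be a ball in $\mathbb R^n$ or the sphere $\Sn$, and let $I$ be an open interval. A \emph{linearizing sequence} consists of numbers $\eps_j\to0$, $\eps_j>0$, and arrival times $V_j=y+\eps_jW_j$ for operators $\cF_j$ on $D\times I$, such that in local coordinates
\begin{equation}\label{linseq}
 \eps_j^{-1}\bigl(\cF_j(\eps_jM,\eps_j\xi,y,x)-1\bigr)\longrightarrow \tr\bigl(A(x,y)M\bigr)+B(x,y)\cdot\xi
\end{equation}
locally uniformly. Here $A>0$ and $B$ are continuous. We write $L=A^{il}\partial_i\partial_l+B^i\partial_i$. No bound on $W_j$ is assumed.

\begin{lemma}\label{lem:lin}
For a linearizing sequence the following hold.
\begin{enumerate}
\item[(a)] Every locally uniform limit of the $W_j$ is a viscosity solution of $W_y=LW$.
\item[(b)] Suppose that $W_j\ge0$ and that $\min_KW_j\to0$ for a compact set $K\subset\{y\ge y_0\}$. Then $\inf_OW_j\to0$ for every nonempty open $O\subset\{y<y_0\}$. The same holds with $c_j-W_j$ in place of $W_j$, for any constants $c_j$.
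\end{enumerate}
\end{lemma}

\begin{proof}
If $\phi=y+\eps\psi+\mathrm{const}$ with $\psi$ fixed and smooth, then
\[
 z_t=1-\eps\psi_y+O(\eps^2),\quad Dz=-\eps D_x\psi+O(\eps^2),\quad D^2z=-\eps D_x^2\psi+O(\eps^2).
\]
So $\psi_y\ge L\psi-o(1)$ at local minima of $W_j-\psi$, and $\psi_y\le L\psi+o(1)$ at local maxima. This proves (a). In (b), along any subsequence, the lower relaxed limit of $\min\{W_j,1\}$ is a nonnegative viscosity supersolution which vanishes at a point of $K$. By the strong maximum principle \cite{DaLio} it vanishes on $\{y<y_0\}$. This proves (b).
\end{proof}

We say that $\cF$ is \emph{$(\eps,\eta)$-close to the heat equation} if $0<\eps\le\eta$ and
\begin{equation}\label{close}
 |\cF(M,\xi,y,x)-1-\tr M|\le\eta\eps
 \qquad\text{for }|M|+|\xi|\le\eps/\eta,\ (x,y)\in Q_1 .
\end{equation}

\begin{lemma}[Oscillation estimate]\label{lem:osc}
There is $\eta_0=\eta_0(n)\in(0,1)$ with the following property. Let $V$ be an arrival time in $Q_1$ for an operator which is $(\eps,\eta_0)$-close to the heat equation. Suppose that
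\[
 c^-\le V-y\le c^+\quad\text{in }Q_1,\qquad c^+-c^->2\eps .
\]
Then $V-y\ge c^-+\eta_0\eps$ throughout $Q_{1/2}$, or $V-y\le c^+-\eta_0\eps$ throughout $Q_{1/2}$.
\end{lemma}

\begin{proof}
Suppose that there are counterexamples with $\eta=\eta_j\to0$. They form a linearizing sequence with $L=\Delta$. We omit the index $j$, and $o(1)$ refers to $j\to\infty$. The functions
\[
 W^-=(V-y-c^-)/\eps,\qquad W^+=(c^+-V+y)/\eps
\]
are nonnegative, and their sum exceeds $2$. By Lemma~\ref{lem:lin}(b), the infimum of each over any open subset of $\{y<-1/4\}$ tends to zero. Let $E=B_{1/2}\times(-3/4,-1/2)$. We shall prove that
\begin{equation}\label{full}
 |E\cap\{W^\pm\le1\}|\longrightarrow|E|
\end{equation}
for both signs, which is a contradiction.

\medskip\noindent\emph{The extreme sheets.}
For $W^-$, add a constant to $V$ so that $c^-=0$. On $\overline B_{3/4}\times[-7/8,-3/8]$ define
\[
 m(x,t)=\min\bigl(\{1\}\cup\{\lambda\in[0,1]:V(x,t-\eps\lambda)\le t\}\bigr),
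 \qquad Y(x,t)=t-\eps m(x,t).
\]
For $W^+$, arrange instead that $c^+=0$, use the condition $V(x,t+\eps\lambda)\ge t$, and put $Y=t+\eps m$. In both cases $m$ is lower semicontinuous and $Y$ is nondecreasing in $t$. By the continuity of $V$,
\begin{equation}\label{sheet}
 V(x,Y(x,t))=t,\qquad W^\pm(x,Y(x,t))=m(x,t)\qquad\text{where }m<1 .
\end{equation}
Also $m(x,V(x,y))\le W^\pm(x,y)$. Hence the infimum of $m$ over any open set tends to zero.

We claim that for each $K$, and all large $j$,
\begin{equation}\label{super}
 \psi_t\ge\Delta\psi-\eta
\end{equation}
whenever a smooth $\psi$ touches $m$ from below at an interior point $(x_0,t_0)$ where $m<1$ and $|D\psi|+|D^2\psi|\le K$. Here $D$ acts on $x$ only.

For $W^-$ put $z=t-\eps\psi$. If $z_t\le0$ at the point, then \eqref{super} is trivial. Otherwise let $\phi$ be the arrival time of the graphs $z(\cdot,t)$. Near the contact point we have $y\le z(x,V(x,y))$, so $\phi$ touches $V$ from below. The inequality $z_t\le\cF$ and \eqref{close} give \eqref{super}.

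For $W^+$ put $z=t+\eps\psi$. If $z_t>1/2$ at the point, the same argument applies with contact from above. If $z_t\le1/2$, then $z(x,t_0)+\frac34(t-t_0)\le z(x,t)$ for $t\le t_0$ near the point. The arrival time of these new graphs therefore touches $\min\{V,t_0\}$ from above. This gives $3/4\ge\cF=1+o(1)$, which is false. The claim is proved, and the rest of the argument is the same for both signs.

\medskip\noindent\emph{Sliding paraboloids.}
For $\zeta\in B_{1/2}$ let
\[
 \mu(\zeta,t)=\min_{|x|\le3/4}\bigl(m(x,t)+\tfrac12|x-\zeta|^2\bigr)\ge0 .
\]
Where $\mu<1/32$, every minimizer is an interior point with $m<1$. Apply \eqref{super} to functions $\chi(t)-\frac12|x-\zeta|^2$. It shows that the lower semicontinuous function $t\mapsto\min\{\mu,1/32\}+(n+\eta)t$ has only nonnegative subderivatives, and so is nondecreasing. Since $\mu$ is uniformly Lipschitz in $\zeta$, and its infimum over any open set tends to zero, it follows that $\mu\to0$ uniformly on $E$. Therefore $\mu_t$ exists almost everywhere in $E$, and
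\begin{equation}\label{mean}
 J:=\frac{\mu_t+n+\eta}{n}\ge0,\qquad \int_EJ\le|E|+o(1).
\end{equation}

The function
\[
 \Psi(\zeta,t)=\tfrac12|\zeta|^2-\mu(\zeta,t)=\max_x\bigl(\zeta\cdot x-m(x,t)-\tfrac12|x|^2\bigr)
\]
is convex in $\zeta$. Fix $\delta>0$. We claim that, for large $j$,
\begin{equation}\label{trace}
 \tr(D^2\Psi+\delta I)^{-1}\le nJ\qquad\text{almost everywhere in }E .
\end{equation}
By Alexandrov's theorem it suffices to consider a point $(\zeta,t)$ where $\mu_t$ exists and $\Psi(\cdot,t)$ is twice differentiable. The minimizer is then unique and equals $x=D\Psi(\zeta,t)$. Put $B'=(D^2\Psi+\frac\delta2I)^{-1}$ and $B=(D^2\Psi+\delta I)^{-1}$. Use the Taylor expansion of $\Psi$ at the point $\zeta'=\zeta+B'(x'-x)$ in the inequality $m(x',t)+\frac12|x'|^2\ge\zeta'\cdot x'-\Psi(\zeta',t)$. For $x'$ in a small closed ball $N$ about $x$, this gives
\[
 m(x',t)+\tfrac12|x'-\zeta|^2\ge\mu(\zeta,t)+\tfrac12B'[x'-x].
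\]
For any real $b<\tr B-n-\eta$ consider
\[
 \psi(x',t')=\mu(\zeta,t)-\tfrac12|x'-\zeta|^2+\tfrac12B[x'-x]+b(t'-t).
\]
At time $t$ we have $\psi\le m$ on $N$, strictly on $\partial N$. By lower semicontinuity the strict inequality on $\partial N$ persists for a short time. The spatial derivatives of $\psi$ are bounded in terms of $n$ and $\delta$, and $\psi_t<\Delta\psi-\eta$. Hence \eqref{super} implies $\psi\le m$ on $N$ for a short time after $t$. Outside $N$, the function $m(x',t')+\frac12|x'-\zeta|^2$ exceeds $\mu(\zeta,t)$ by a fixed positive amount for $t'$ near $t$. Thus $\mu(\zeta,t')\ge\mu(\zeta,t)+b(t'-t)$ for $t'$ slightly larger than $t$. So $\mu_t\ge b$, which proves \eqref{trace}.

\medskip\noindent\emph{The volume swept out.}
Fix a large $H$ and take $\delta=H^{-2}$. On $G=\{J\le H\}\subset E$, the eigenvalues of $D^2\Psi+\delta I$ are at least $1/(nH)$. By \eqref{trace} and the arithmetic--geometric mean inequality,
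\[
 \det D^2\Psi\ge(1-n/H)^nJ^{-n}\qquad\text{almost everywhere in }G .
\]
Jensen's inequality and \eqref{mean} give $\int_GJ^{-n}\ge(1-H^{-n})|E|-o(1)$. Choose a compact set $G'\subset G$, consisting of points as above, on which $D\Psi$ is continuous and which carries all but $o(1)$ of $\int_G\det D^2\Psi$. Let
\[
 Z=\{(D\Psi(\zeta,t),t):(\zeta,t)\in G'\}.
\]
The Monge--Amp\`ere measure of $\Psi(\cdot,t)$ dominates $\det D^2\Psi\,d\zeta$. By Fubini's theorem,
\[
 |Z|\ge\int_{G'}\det D^2\Psi\ge(1-C/H)|E|-o(1).
\]
Since $\mu\to0$, the set $Z$ lies within $o(1)$ of $E$, and $m=o(1)$ on $Z$.

It remains to pass from the variables $(x,t)$ to $(x,y)$. For fixed $x$, the monotone function $Y(x,\cdot)$ is differentiable almost everywhere, and hence so is $m(x,\cdot)$. Let $(x,t)\in Z$ be such a point, coming from $(\zeta,t)\in G'$. The function $m(x,\cdot)+\frac12|x-\zeta|^2$ touches $\mu(\zeta,\cdot)$ from above at $t$. So $m_t=\mu_t=O(H)$, and $Y_t=1+O(\eps H)$. For a nondecreasing function, the image of a set has outer measure at least the integral of the derivative over that set. By \eqref{sheet} and Fubini's theorem,
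\[
 |E\cap\{W^\pm\le1\}|\ge(1-C/H)|E|-o(1).
\]
As $H$ is arbitrary, \eqref{full} follows.
\end{proof}

\begin{corollary}\label{cor:compact}
Consider a linearizing sequence with $0\le W_j\le K_j$.
\begin{enumerate}
\item[(a)] If the minima of $W_j$ and of $K_j-W_j$ over a fixed compact set both tend to zero, then $K_j\le2$ for large $j$.
\item[(b)] If the $K_j$ are bounded, then a subsequence of $W_j$ converges locally uniformly to a solution of $W_y=LW$.
\end{enumerate}
\end{corollary}

\begin{proof}
Move any given point to the origin, and make $A(0,0)=I$ by a linear change of $x$. The function $r^{-2}V_j(rx,r^2y)$ is an arrival time for $\cF_j(M,r\xi,r^2y,rx)$. By \eqref{linseq} there is $r_1>0$ such that, for any fixed $r\le r_1$ and $\lambda>0$, this operator is $(\lambda\eps_j/r^2,\eta_0)$-close to the heat equation for large $j$.

For (a), take the point below the compact set, $r$ small and $\lambda=1$. If $K_j>2$ for infinitely many $j$, then Lemma~\ref{lem:osc} contradicts Lemma~\ref{lem:lin}(b).

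For (b), put $\Theta(r)=\limsup_j\osc_{Q_r}W_j$. Lemma~\ref{lem:osc} gives $\Theta(r/2)\le\max\{2\lambda,\Theta(r)-\eta_0\lambda\}$. If $\Theta(r)>0$, the choice $\lambda=\Theta(r)/3$ yields $\Theta(r/2)\le(1-\eta_0/3)\Theta(r)$. So $\Theta(r)\to0$ as $r\to0$, at every point. The Arzel\`a--Ascoli argument and Lemma~\ref{lem:lin}(a) finish the proof.
\end{proof}

\section{The \texorpdfstring{$C^2$}{C2} estimate}\label{sec:C2}

\begin{lemma}[Flat solutions are smooth]\label{lem:flat}
For every sufficiently small $\delta>0$ there is $\eps_*>0$ with the following property. If $\omega(s)\le\eps_*a(s)$ for all large $s$, then for large $t$ the sets $M_t$ are the graphs of a smooth solution $z$ of \eqref{graph}, and
\[
 |\nabla z|+|\nabla^2z|\le C\delta .
\]
Near any large height $s_1$, the function $z-s_1$ is bounded in the parabolic H\"older space $C^{2+1/2,\,1+1/4}$ of the variables $(\theta,t/a(s_1))$, uniformly in $s_1$.
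\end{lemma}

\begin{proof}
Fix $(\theta_1,s_1)$ with $s_1$ large. Let $y=s-s_1$, and let $x$ be normal coordinates at $\theta_1$, multiplied by a constant. The function $V=(U-U(\theta_1,s_1))/a(s_1)$ is an arrival time for $\cF=a(s_1)\cG$. By \eqref{Flin} the constant can be chosen so that
\[
 \cF(0,0,0,0)=1,\qquad \partial_M\cF(0,0,0,0)=I .
\]
By \eqref{a}, both $\cF$ and $\partial_M\cF$ are Lipschitz in a fixed neighbourhood of the origin, uniformly in $s_1$.

We shall choose small constants $\vartheta,\eta,\delta,r_0,\eps_*$, in this order. Put $r_i=\vartheta^ir_0$ and $\eps_i=\vartheta^{i/2}\delta$. We construct $P_i(x,t)=c_it+S_i(x)$, where $S_i$ is a quadratic polynomial with $S_i(0)=0$, such that
\begin{gather}
 c_i=\cF(D^2S_i,DS_i(0),0,0),\label{it1}\\
 |V_i-y|\le\eps_i\ \text{ in }Q_1,\qquad
 V_i(x,y):=r_i^{-2}V\bigl(r_ix,P_i(r_ix,r_i^2y)\bigr),\label{it2}\\
 |c_{i+1}-c_i|+|D^2S_{i+1}-D^2S_i|+r_i^{-1}|DS_{i+1}(0)-DS_i(0)|\le C\eps_i .\label{it3}
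\end{gather}
Take $P_0=t$. On $Q_{r_0}$ we have $|V-y|\le Cr_0^4+C\eps_*\le\delta r_0^2$, which is \eqref{it2} for $i=0$.

Suppose that $P_0,\dots,P_i$ have been found. The coefficients of $P_i-t$ are $O(\delta)$. The function $V_i$ is an arrival time for
\begin{align*}
 \cF_i(M,\xi,y,x)&=c_i^{-1}\cF\bigl(D^2S_i+c_iM,\ DS_i(r_ix)+c_ir_i\xi,\ P_i(r_ix,r_i^2y),\ r_ix\bigr)\\
 &=1+\tr M+O(\delta|M|+|M|^2+r_i),
\end{align*}
where the expansion holds for small $M,\xi$ by \eqref{it1}. So $\cF_i$ is $(\eps_i,\eta)$-close to the heat equation if $\delta\le c\eta^3$ and $r_0\le c\eta\delta$.

If $\eta\le\vartheta^3$ is small enough, Corollary~\ref{cor:compact}(b) shows that $(V_i-y)/\eps_i$ is within $\vartheta^3$ on $Q_{1/2}$ of a solution of $W_y=\Delta W$ with $|W|\le1$. Since $V_i(0,0)=0$, Taylor expansion of $W$ gives a quadratic polynomial $S$ with $S(0)=0$ and coefficients bounded in terms of $n$, such that
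\[
 |V_i-y-\eps_i(y\Delta S+S(x))|\le C\eps_i\vartheta^3\qquad\text{in }Q_{2\vartheta}.
\]
Let $c'=\cF_i(-\eps_iD^2S,-\eps_iDS(0),0,0)=1-\eps_i\Delta S+O(\eta\eps_i)$, and define $P_{i+1}$ by
\[
 P_{i+1}(r_ix,r_i^2t)=P_i\bigl(r_ix,\ r_i^2(c't-\eps_iS(x))\bigr).
\]
Then \eqref{it1} holds for $i+1$, and \eqref{it3} holds. For $(x,t)\in Q_\vartheta$ and small $\vartheta$,
\[
 |V_i(x,c't-\eps_iS(x))-t|\le C\eps_i(\vartheta^3+\eta+\eps_i)\le\eps_i\vartheta^{5/2}.
\]
This is \eqref{it2} for $i+1$.

By \eqref{it3} the $P_i$ converge to a polynomial $P$, and $|P-P_i|\le C\eps_ir_i^2$ on $Q_{r_i}$. Together with \eqref{it2}, this gives
\begin{equation}\label{expansion}
 |V(x,P(x,t))-t|\le C(r_0)\,(|x|^2+|t|)^{5/4}\qquad\text{on }Q_{r_0/2}.
\end{equation}
Setting $x=0$, we see that $U_s(\theta_1,s_1)$ exists and equals $(1+O(\delta))a(s_1)$. The base point was arbitrary. So $U$ is strictly increasing in $s$ near $o$, and since $U\le U_0$, its level sets are graphs $s=z(\theta,t)$ for large $t$.

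By the bound on $U_s$ and \eqref{expansion}, $z$ has at every point a parabolic Taylor expansion of order two with a uniform remainder of order $5/2$. Its spatial coefficients are $O(\delta)$. This gives the stated bounds. Hence $z$ is a classical solution, and it is smooth by Schauder theory.
\end{proof}

The next lemma concerns convex solutions on bounded time intervals. It refines \cite[Lemma 5.4]{SSY}. We cancel the term $\cT\Lambda$ in \eqref{Lambda} with a weight $\cos\rho$. This leaves the whole ambient term $(1+p)\Phi\Lambda^2$ available to offset $q''$.

\begin{lemma}[Convex solutions]\label{lem:convex}
In the setting of Theorem~\ref{thm:convex}, assume {\rm(b)}. If a solution enclosing $o$ is smooth and strictly convex on $[0,T)$ with $T<\infty$, then $C^{-1}\le\kappa_i\le C$ there.
\end{lemma}

\begin{proof}
Constants may depend on $T$. Comparison with spheres and \eqref{H2} give $c\le\rho\le\max_{M_0}\rho$. By strict convexity, $\nu=\partial_\rho$ at a minimum of $u$, so $u\ge c$. From $\cL\Phi\ge-C\Phi^2$ we get $\Phi\ge c$. The Newton--Maclaurin inequalities give $\cA\ge c\Phi^{1+1/p}$. We first bound $\Lambda$, working at points where $\Lambda\ge1$.

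\medskip\noindent\emph{The case $q''+q\ge0$.}
The function $q'\cos r+q\sin r$ is positive near $0$ by \eqref{H1}, and its derivative is $(q''+q)\cos r$. So $q'\cot r+q\ge0$. The eigenvalues of $\bar\nabla^2q(\rho)$ are $q''$ and $q'\cot\rho$, and hence $\bar\nabla^2q\ge-q$.

Write $\Phi=q^{1+p}G^p$ with $G=\sigma_k^{1/k}$. Inverse concavity of $G$ \cite{And07} states that
\[
 \ddot G(\eta,\eta)+2\sum_{i,j}\dot G^{ii}\eta_{ij}^2/\kappa_j\ge2(\nabla_1G)^2/G .
\]
Therefore
\[
 \frac{\mathcal Q}{\Phi}\ge(1+p)\frac{\nabla_1\nabla_1q}{q}
 +p(1+p)\Bigl(\frac{\nabla_1q}{q}+\frac{\nabla_1G}{G}\Bigr)^2\ge-(1+p)-C\kappa_1 .
\]
So $\cL\Lambda\le(\cT-\cA+C\Phi)\Lambda$. At a spatial maximum of $\log(\Lambda/\cos\rho)$ the gradient terms cancel, and \eqref{evol} gives
\[
 \cL\log(\Lambda/\cos\rho)\le C\Phi-\cA\le C .
\]
Thus $\Lambda$ is bounded on $[0,T)$.

\medskip\noindent\emph{The case $k=n$.}
Here $\Phi^{ii}=\alpha\Phi/\kappa_i$, so $\cT\ge\alpha\Phi\Lambda$. Moreover
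\[
 \frac{\mathcal Q}{\Phi}=(\nabla_1\log\Phi)^2+\nabla_1\nabla_1\log f
 +\alpha\sum_{i,j}\frac{\eta_{ij}^2}{\kappa_i\kappa_j}.
\]
The terms with $j=1$ give $\Lambda\mathcal Q\ge\sum_i\Phi^{ii}(\nabla_i\log\Lambda)^2-C\Phi\Lambda$. Hence $\cL\log\Lambda\le C\cT$. For a large constant $K$,
\[
 \cL(\log\Lambda-K\cos\rho)\le-\cT+CK\Phi\le\Phi(CK-\alpha\Lambda).
\]
The maximum principle bounds $\Lambda$ again.

\medskip\noindent\emph{The upper bound.}
In both cases $\cT\le p\Lambda\Phi\le C\Phi$. Following Tso \cite{Tso}, let $u_0=\frac12\inf u$. At a spatial maximum of $\Phi/(u-u_0)$, \eqref{evol} gives
\[
 \cL\log\frac{\Phi}{u-u_0}\le-\frac{u_0}{u-u_0}\cA+C\Phi\le-c\Phi^{1+1/p}+C\Phi .
\]
So $\sigma_k\le C$. As all $\kappa_i\ge c$, this bounds each $\kappa_i$ from above.
\end{proof}

\section{Exponential decay}\label{sec:decay}

\begin{lemma}\label{lem:decay}
We have $\omega(s)\to0$, and $\omega(s)\le C_\sigma e^{-\sigma s}a(s)$ for every $0<\sigma<\beta_*-1$.
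\end{lemma}

\begin{proof}
\emph{Normalization.}
Let $s_j\to\infty$, and let $\eps_j\to0$ be positive. By \eqref{a}, along a subsequence $b_j=a(s_j+\cdot)/a(s_j)$ converges locally uniformly to a positive function $b$. Put
\[
 y=\frac{U_0(s)-U_0(s_j)}{a(s_j)}=\int_0^{s-s_j}b_j,\qquad
 W_j=\frac{w-\min w(\cdot,s_j)}{\eps_ja(s_j)} .
\]
Then $y+\eps_jW_j$ differs from $U/a(s_j)$ by a constant. In the height $y$ and the time $t/a(s_j)$, the right side of \eqref{graph} is $a(z)\cG$, where
\[
 \nabla z=b_j^{-1}\nabla y,\qquad \nabla^2z=b_j^{-1}\nabla^2y+O(|\nabla y|^2).
\]
By \eqref{Flin} we obtain a linearizing sequence on $\Sn$ with $L=\frac{p}{nb}\Delta$. In the variable $s-s_j$, the limit equation is
\begin{equation}\label{heat}
 W_s=\tfrac pn\Delta W .
\end{equation}
By Corollary~\ref{cor:C0}, $0\le W_j\le K_j:=\omega(s_j)/(\eps_ja(s_j))$ for $y>0$.

\medskip\noindent\emph{The ratio $\omega/a$ becomes small.}
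Since $\omega$ is bounded and nonincreasing, $\omega(s)-\omega(s+1)$ is integrable at infinity. The function $a$ is not. So we can choose $s_j\to\infty$, and then $\eps_j\to0$, with
\[
 \omega(s_j)-\omega(s_j+1)=o(\eps_j)\,a(s_j).
\]
On the slice $s=s_j+1$, the minima of $W_j$ and of $K_j-W_j$ then both tend to zero. Corollary~\ref{cor:compact}(a) gives $K_j\le2$. Hence
\begin{equation}\label{liminf}
 \liminf_{s\to\infty}\omega(s)/a(s)=0 .
\end{equation}

\medskip\noindent\emph{Decay.}
Choose $\sigma'\in(0,p)$ with $\sigma'+\beta_*-1-p>\sigma$. The first nonzero eigenvalue of $-\Delta$ on $\Sn$ is $n$. So every solution of \eqref{heat} on $\Sn\times(0,\infty)$ with values in $[0,1]$ satisfies $\osc W(\cdot,\ell)\le C_0e^{-p\ell}$ for $\ell\ge1$. Fix $\ell\ge1$ with $C_0e^{-p\ell}<e^{-\sigma'\ell}$. There is $\eps_0>0$ such that, for all large $s$,
\begin{equation}\label{step}
 \omega(s)\le\eps_0a(s)\quad\Longrightarrow\quad\omega(s+\ell)\le e^{-\sigma'\ell}\omega(s).
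\end{equation}
Indeed, otherwise the conclusion fails along some $s_j\to\infty$ with $\eps_j:=\omega(s_j)/a(s_j)\to0$. Then $K_j=1$, and Corollary~\ref{cor:compact}(b) gives a solution of \eqref{heat} with $\osc W(\cdot,\ell)\ge e^{-\sigma'\ell}$.

By \eqref{a}, for large $s$ the conclusion of \eqref{step} implies
\[
 \frac{\omega(s+\ell)}{a(s+\ell)}\le e^{-\sigma\ell}\,\frac{\omega(s)}{a(s)} .
\]
So \eqref{step} can be iterated from a height supplied by \eqref{liminf}. The monotonicity of $\omega$ and the bound on $a'/a$ cover the intermediate values of $s$.
\end{proof}

\section{Proof of Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Lemma~\ref{lem:exist}. By Lemmas \ref{lem:decay} and \ref{lem:flat}, for large $t$ the sets $M_t$ are the graphs of a smooth solution $z$ of \eqref{graph} with small $\nabla z$ and $\nabla^2z$. Such graphs are strictly convex. This proves (ii).

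By Corollary~\ref{cor:C0} and Lemma~\ref{lem:decay}, $w$ has a limit $t_*$ at $o$, and $|w(\cdot,s)-t_*|\le\omega(s)$. Define $\tau=\tau(t)$ by $U_0(\tau)=t-t_*$. Then $R=2\arctan e^{-\tau}$ solves \eqref{sphere}. On $M_t$ we have
\[
 |U_0(z)-U_0(\tau)|\le\omega(z)\le Ce^{-\sigma z}a(z).
\]
With \eqref{a} this gives $|z-\tau|\le Ce^{-\sigma\tau}$.

Use $\tau$ as the time variable. Both $z$ and $\tau$ solve $z_\tau=a(\tau)\cG$. By Lemma~\ref{lem:flat} and \eqref{a}, their difference satisfies a homogeneous linear uniformly parabolic equation, with uniformly H\"older leading coefficients and bounded lower order coefficients. So does the derivative of $z$ along any Killing field of $\Sn$. Apply the interior $L^m$ estimates \cite[Chapter VII]{Lie}, with $m>n+2$, first to $z-\tau$ and then to these derivatives. We obtain
\[
 \|z-\tau\|_{C^2(\Sn)}\le Ce^{-\sigma\tau}.
\]
Since $\rho=2\arctan e^{-z}$, this is \eqref{rate}. If $r^jf^{(j)}=O(f)$ for all $j$, then all derivatives of $\log a$ are bounded, and Schauder estimates give the same bound in every $C^j$ norm.
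\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Assume (b). By Lemma~\ref{lem:convex}, on any bounded interval of smoothness and strict convexity the solution is a radial graph with bounded $C^2$ norm, and $\kappa$ stays in a compact subset of the positive cone. The speed is a power of a concave curvature function, multiplied by a smooth weight. So the Krylov--Safonov, Evans--Krylov and Schauder estimates bound all derivatives; see \cite{And04} and \cite[Section 7]{SSY}. The solution therefore continues, and (a) holds.

Conversely, let $k<n$ and $(q''+q)(r_0)<0$. As in \cite{AMZ}, we first construct a weakly convex hypersurface which loses convexity at once. Choose $X_0$ with $\rho(X_0)=r_0$. Choose a unit speed great circle $c(\ell)$ with $c(0)=X_0$ which is nearly radial at $X_0$ but misses $o$. Then $\bar q(\ell)=q(\rho(c(\ell)))$ satisfies $\bar q''+\bar q<0$ at $\ell=0$. Take $d\in(0,\pi)$ with $\cot d=\bar q'(0)/\bar q(0)$, and put $P=c(-d)$.

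The projections of $X_0$ and $o$ to the equator of $P$ are neither equal nor antipodal. So this equator contains a round cap of radius less than $\pi/2$ with the first projection on its boundary and the second in its interior. The half great circles from $P$ to $-P$ through the cap form a convex cone with $o$ in its interior. At $c(\ell)$, for small $\ell$, the principal curvatures of its boundary are $0$ and, with multiplicity $n-1$, a positive constant divided by $\sin(\ell+d)$.

In the gnomonic projection from $o$, which preserves convexity, intersect the cone with a thin ellipsoid which contains the segment $[o,X_0]$ in its interior and avoids $\pm P$. Round off the edge by taking a regularized maximum of convex defining functions. The boundary $M$ of the resulting body is smooth and convex, encloses $o$, and agrees with the cone near $X_0$. It has at most one vanishing principal curvature at each point, so it is admissible because $k<n$.

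Along $c$ we have $\Phi=C\bar q^{\,1+p}\sin^{-p}(\ell+d)$, and $c$ is a geodesic of $M$ near $X_0$. With $e_1=c'(0)$, equation \eqref{evol} gives at $X_0$ and $t=0$
\[
 \partial_th_1{}^1=\Phi_{\ell\ell}+\Phi
 =(1+p)\Phi\Bigl[\frac{\bar q''+\bar q}{\bar q}+p\Bigl(\frac{\bar q'}{\bar q}-\cot d\Bigr)^2\Bigr]<0 .
\]
So the smooth solution starting from $M$ has a negative principal curvature for small $t>0$. Now $M$ is a smooth limit of strictly convex hypersurfaces. By continuous dependence on the initial data, these also lose convexity, and (a) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
Let $P$ be the midpoint of a radial segment $[o,P']$ of length $\pi/4$. Take normal coordinates $(x',x_{n+1})$ at $P$ with the last axis along the segment, and put $\psi=|x'|^2-\delta x_{n+1}^2$. At $P$, the restriction of $\bar\nabla^2\psi$ to any hyperplane has $n-1$ eigenvalues equal to $2$ and one which is at least $-2\delta$. Since $k<n$, we can choose $\delta>0$ and a small ball $D$ about $P$ such that $F\ge c$ on all such restrictions at all points of $\overline D$.

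Let $M_0$ bound a strictly convex neighbourhood $\Omega$ of the segment, so thin that $\psi<0$ on $\overline\Omega\cap\partial D$ and the disc $\{x_{n+1}=0\}\cap D$ separates $o$ from $P'$ in $\Omega$. For large $N$, choose $f$ with $f\ge N$ on $D$ and $f=r^\beta$ outside $[\pi/16,3\pi/16]$. By comparison with small spheres, a smooth solution encloses $o$ and $P'$ up to a time $t_1>0$ independent of $N$.

Suppose that the solution is smooth on $[0,t_1]$. The enclosed domain $\Omega_t$ is then connected, so it meets the separating disc in a nonempty relatively open set. Hence
\[
 \lambda(t):=\max_{\overline\Omega_t\cap\overline D}\psi>0 .
\]
A maximum point lies on $M_t\cap D$. There $\nu=\bar\nabla\psi/|\bar\nabla\psi|$, the second fundamental form is at least $\bar\nabla^2\psi/|\bar\nabla\psi|$, and $c\lambda^{1/2}\le|\bar\nabla\psi|\le C$. So the Lipschitz function $\lambda$ satisfies, almost everywhere,
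\[
 \lambda'\le-cN|\bar\nabla\psi|^{1-p}\le-cN\lambda^{1/2}.
\]
Thus $t_1\le C/N$, which is false for large $N$.
\end{proof}

\end{document}
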